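\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Fair Use with Abundant Data: A Creator-by-Creator Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Should developers of generative AI pay for the content on which they train? The central result of Yang and Zhang's dynamic model of copyright is that, when training data are abundant, a zero fee maximizes model quality, AI content, creator income, and social welfare. We give a short proof that compares outcomes one creator at a time and needs no thresholds, derivatives, or convexity. The proof holds for every distribution of skills. It also shows that a zero fee maximizes consumer surplus, which had been observed only numerically. The same comparison yields the model's results on AI-copyrightability under abundant data. Finally, we give conditions under which a positive fee is strictly better when data are scarce.

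\medskip
\noindent\emph{Key words}: generative AI, copyright, fair use standard, revealed preference, social welfare
\end{abstract}

\section{Introduction}

Generative AI raises two questions for copyright law: whether developers must pay to train on protected works (the fair use standard), and how much protection the output receives (AI-copyrightability). \citet{YZ}, henceforth YZ, study both in a two-period model where creators choose between working unaided, using an AI tool, and staying out of the market. Their headline finding is that free training benefits all sides of this market when data are abundant, although it can do harm when data are scarce. The formal statement of the first half is their Proposition~7, which is the subject of this paper.

The difficult part of that proposition concerns social welfare. Creators keep only part of the value they produce, so their choices are not efficient. A better tool can draw a skilled creator into cheaper but worse work, and thereby reduce the surplus she generates. YZ handle this by computing the skill thresholds that separate the three choices, in two parameter cases with four ranges each, and integrating. They then establish four claims about the resulting welfare function: monotonicity in quality on one range, monotonicity in price, convexity in quality on another range, and a comparison at the endpoints.

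We show that none of this is needed. With abundant data, a zero fee produces a perfect tool at a zero price. A creator who declines that tool would also decline any other, so the fee does not affect her. A creator who accepts it produces the best work she can at the lowest production cost, and her willingness to do so shows that the work is worth its cost. She therefore generates the largest surplus available to her. Adding over creators proves the result.

Proposition~\ref{prop:main} states YZ's result in full, with two additions: the skill distribution is arbitrary, and consumer surplus is maximized as well. Its proof, including the two lemmas it uses, is in Appendix~\ref{appx:main} and relies on no result of YZ. The remaining statements are supplements that play no part in that proof.

\section{Related Literature}

This paper is related to two strands of work. The first is the economics of copyright in AI training. \citet{Gans} compares copyright regimes when transaction costs prevent licensing. \citet{Dai} identify failures of both free use and strong individual rights, \citet{Luo} show that paying creators can increase their displacement, and \citet{Achim} compares rights over inputs with rights over outputs. These papers analyze different models. We know of no proof of YZ's Proposition~7 other than the original.

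The second is self-selection and monotone choice. Creators sort across activities by skill, as in \citet{Roy}. The fact that improving one option can move an agent only toward that option (Lemma~\ref{lem:switch}) is standard revealed preference, and is an elementary case of monotone comparative statics \citep{MS}.

The closest work is YZ itself, to which the model is due. YZ already treat creator income as the integral of an individual maximum (in the proof of their Corollary~1), and the last of their four claims checks the signs of integrands between thresholds. Our contribution is to see that an individual comparison with the perfect free tool settles social welfare and consumer surplus directly, so that the thresholds and the other three claims can be dropped. References to numbered results of YZ are to their draft of 5 December 2025.

\section{Model}

We restate the model of YZ, allowing a general skill distribution. There are two periods, a regulator, a continuum of creators, and an AI company.

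\subsection{Regulator}

The regulator sets a fee $f\ge0$ per unit of training data and a level of AI-copyrightability $\phi\in[0,1]$. Fair use is \emph{generous} if $f=0$ and \emph{strict} if $f>0$.

\subsection{Content Creators}

The mass of creators is $1$ in Period~1 and $M$ in Period~2. Skill $x\in[0,1]$ has an arbitrary distribution $F$; YZ take $F$ uniform. Facing a tool of quality $X\in[0,1]$ at price $p\ge0$, each creator chooses no creation ($N$), human creation ($H$), or AI creation ($A$).

Human creation costs $c_H$ and yields high-quality content with probability $x$. AI creation costs $c_A+p$ and yields high-quality content with probability
\[
z=\lambda X+(1-\lambda)x,\qquad \lambda\in[0,1].
\]
High-quality content is worth $1$, and other content is worth $0$. The creator keeps the share $\beta$ of this value under $H$ and $\phi\beta$ under $A$, and consumers keep the rest. As in YZ,
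\[
0\le c_A<c_H<\beta<1 .
\]
Table~\ref{tab} lists the expected outcomes. Prices and fees are transfers, so they do not enter social surplus.

\begin{table}[ht]
\centering
\caption{Outcomes for a creator with skill $x$}\label{tab}
\medskip
\begin{tabular}{ccccc}
\toprule
Option & Payoff & AI content & Consumer surplus & Social surplus\\
\midrule
$N$ & $u_N=0$ & $0$ & $0$ & $0$\\
$H$ & $u_H=\beta x-c_H$ & $0$ & $(1-\beta)x$ & $x-c_H$\\
$A$ & $u_A=\phi\beta z-c_A-p$ & $z$ & $(1-\phi\beta)z$ & $z-c_A$\\
\bottomrule
\end{tabular}
\end{table}

Each creator maximizes her payoff, breaking ties in the fixed order $H$, $A$, $N$. Integrating the four columns over the creators of Period~$i$, at their chosen options, gives creator income $u_i$, AI content $Q_{iA}$, consumer surplus $s_i$, and social welfare $w_i$. For uniform $F$, these are the measures in YZ's Corollary~1.

\subsection{AI Company}

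In Period~1 the company offers a given quality $X_1<1$ at price zero. (If $X_1=1$, there is nothing to train and the fee is irrelevant.) Reaching quality $X$ in Period~2 takes $q(X)$ units of data. The function $q$ is zero on $[0,X_1]$, is finite, convex, and strictly increasing on $[X_1,1)$, and tends to infinity as $X\to1$.

The available data consist of a pre-existing stock $Q_0$ and the high-quality human content $Q_{1H}$ of Period~1. Purchases are rationed at random across these units, and a Period-1 human creator adds her expected fee to $u_H$. Competition makes the company choose its offer $(X_2,p_2)$, with $X_2\ge X_1$ and $p_2\ge0$, to
\begin{equation}\label{eq:firm}
\text{maximize } \phi\beta\lambda X_2-p_2
\quad\text{subject to}\quad
q(X_2)\le Q_0+Q_{1H},\qquad r_2\ge f\,q(X_2).
\end{equation}
Here the revenue $r_2$ is $p_2$ times the mass of AI creators. If indifferent, the company chooses the higher quality.

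Following YZ, the \emph{data abundant} regime is the limit $Q_0\to\infty$. In this regime the data constraint disappears and quality $1$ is attainable when $f=0$. The \emph{data scarce} regime is $Q_0=0$.

\section{Equilibrium Analysis}

We need only one fact about each stage of the game. All proofs are in the appendix.

\subsection{Period-2 Content Creation}

\begin{lemma}\label{lem:switch}
Suppose that a creator's payoff $u_A$ weakly rises while $u_H$ and $u_N$ stay fixed. Then her maximal payoff weakly rises, and she either keeps her option or switches to $A$.
\end{lemma}

\subsection{Period-2 Price Setting and AI Model Improvement}

\begin{lemma}\label{lem:offer}
Under generous fair use, the company offers the highest attainable quality at price zero. In the data abundant regime, its offer is $(1,0)$.
\end{lemma}

We will not need to solve the company's problem for $f>0$, because the offer $(1,0)$ turns out to dominate every other offer.

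\subsection{Period-1 Content Creation}\label{sect:period1}

No creator pays more than $1$ for the tool, so total fees satisfy
\begin{equation}\label{eq:bill}
f\,q(X_2)\le r_2\le M .
\end{equation}
The expected fee per unit of content is thus at most $M/Q_0$, which vanishes in the data abundant regime. In that regime, Period-1 outcomes are those of Table~\ref{tab} at the offer $(X_1,0)$, whatever the value of $f$.

\section{Impact of Copyright Policies}

\subsection{Copyright Policy in the Data Abundant Regime}

\subsubsection{Fair Use Standard.}

\begin{proposition}\label{prop:main}
In the data abundant regime, for every $\phi$ and every skill distribution, $f=0$ maximizes model quality $X_2$, AI content $Q_{2A}$, creator income $u_2$, social welfare $w_2$, and consumer surplus $s_2$. The last four comparisons hold creator by creator, and they also hold for the totals over both periods.
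\end{proposition}

The claims about $X_2$, $Q_{2A}$, $u_2$, and $w_2$ are YZ's Proposition~7. The claim about $s_2$ proves the pattern that they report numerically after that proposition.

It matters that the comparison is with a \emph{perfect} tool. Take the values $c_H=0.3$, $c_A=0.05$, and $\lambda=\beta=0.6$ from YZ's numerical examples, with $\phi=1$ and $p=0$. A creator with skill $1$ chooses $H$ when $X=0.2$ and generates surplus $0.7$. When $X=0.4$, she chooses $A$ and generates only $0.59$. Such a loss cannot occur at $X=1$, where AI content is at least as good as her own.

\subsubsection{AI-Copyrightability and Its Interaction with Fair Use.}

For social surplus, a nearly perfect tool is enough. Let $\widehat X$ be the smallest $X\in[0,1]$ with $\lambda(1-X)\le c_H-c_A$, and note that $\widehat X<1$. At qualities of at least $\widehat X$, the cost saving from AI covers any loss in quality.

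\begin{lemma}\label{lem:compare}
Let $\phi'\ge\phi$, $X'\ge X$, and $0\le p'\le p$. Passing from $(\phi,X,p)$ to $(\phi',X',p')$ weakly raises every creator's payoff and AI content. If $X'\ge\widehat X$, it also weakly raises the social surplus she generates.
\end{lemma}

This gives YZ's Propositions~8 and~9 and Corollary~2, with an explicit bound in place of their requirement that $X_1$ be sufficiently large.

\begin{proposition}\label{prop:phi}
In the data abundant regime:
\begin{enumerate}[(i)]
\item $Q_{1A}$, $u_1$, and $u_2$ are nondecreasing in $\phi$, and so is $w_1$ if $X_1\ge\widehat X$;
\item the policy $(f,\phi)=(0,1)$ maximizes $u_1+u_2$, and it maximizes $w_1+w_2$ if $X_1\ge\widehat X$.
\end{enumerate}
\end{proposition}

The lemma also shows that YZ's four Period-2 comparisons hold before the limit $Q_0\to\infty$ is reached.

\begin{corollary}\label{cor:finite}
If $f>0$ and $\max\{M/f,\,q(\widehat X)\}\le Q_0<\infty$, then $X_2$, $Q_{2A}$, $u_2$, and $w_2$ are at least as high under generous fair use as under the fee $f$.
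\end{corollary}

\subsection{Copyright Policy in the Data Scarce Regime}

Some abundance is necessary. YZ observe that if the initial tool displaces all human creation, generous fair use leaves nothing to train on, so any fee gives weakly higher quality (their Proposition~10). They illustrate strict gains numerically. The next result proves strict gains in a large market.

\begin{proposition}\label{prop:scarce}
Let $Q_0=0$ and let $F$ be uniform. Evaluate the payoffs of Table~\ref{tab} at the offer $(X_1,0)$, and suppose that
\[
\delta:=\min_{x\in[0,1]}\bigl[u_A(x)-\max\{u_H(x),0\}\bigr]>0 .
\]
Then $X_2=X_1$ under generous fair use. For any $f>u_A(1)-u_H(1)$ and all sufficiently large $M$, there is an equilibrium under the fee $f$ in which both $X_2$ and $w_1+w_2$ are strictly higher than under generous fair use.
\end{proposition}

With the parameter values above and $X_1=0.4$, we have $\delta=0.034$, and any $f>0.034$ qualifies.

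\section{Concluding Remarks}

The case for generous fair use under abundant data rests on three features of YZ's model. A perfect tool is at least as good as unaided work and cheaper to use, a creator never keeps more than the value she produces, and one creator's choice does not change another's sales. The shape of the skill distribution, the curvature of the training technology, and the company's behavior under a positive fee play no role. A reversal of the conclusion must therefore come from limited data, as in Proposition~\ref{prop:scarce}, or from relaxing one of these features, for instance by letting creators compete for consumers. Characterizing the optimal fee under scarce data, which YZ explore numerically, is beyond the scope of this paper.

\appendix
\section{Proofs}

\subsection{The Main Result}\label{appx:main}

\paragraph{Proof of Lemma~\ref{lem:switch}.}
The maximum of the three payoffs weakly rises. If the new choice is $H$ or $N$, it ranks first against the improved $A$, so it also ranked first before the change. \hfill$\square$

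\paragraph{Proof of Lemma~\ref{lem:offer}.}
When $f=0$, the revenue constraint in \eqref{eq:firm} always holds. The objective is nondecreasing in quality and strictly decreasing in price, and ties go to the higher quality. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:main}.}
By Lemma~\ref{lem:offer}, $f=0$ yields the offer $(1,0)$, so it maximizes $X_2$. Let $(X,p)$ be the offer under any other fee. Fix a creator with skill $x$, and write
\[
z=\lambda X+(1-\lambda)x,\qquad z^*=\lambda+(1-\lambda)x .
\]
Since $X\le1$ and $x\le1$, we have $z^*\ge z$ and $z^*\ge x$. Passing from $(X,p)$ to $(1,0)$ weakly raises $u_A$, so her payoff weakly rises by Lemma~\ref{lem:switch}.

If she chooses $H$ or $N$ at $(1,0)$, the same lemma shows that she makes that choice at $(X,p)$ too, and none of her outcomes changes.

If she chooses $A$ at $(1,0)$, then $u_A\ge u_N$ gives $z^*\ge\phi\beta z^*\ge c_A$. Together with $z^*\ge z$, $z^*\ge x$, $c_A<c_H$, and $\phi\le1$, this yields
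\begin{align*}
z^*&\ \ge\ \max\{0,\ z\},\\
(1-\phi\beta)z^*&\ \ge\ \max\{0,\ (1-\beta)x,\ (1-\phi\beta)z\},\\
z^*-c_A&\ \ge\ \max\{0,\ x-c_H,\ z-c_A\}.
\end{align*}
The left sides are her AI content, consumer surplus, and social surplus at $(1,0)$. The right sides are the largest entries in the corresponding columns of Table~\ref{tab} at $(X,p)$, so they bound her outcomes whichever option she chooses there.

Integrating over creators proves the Period-2 claims. Period-1 outcomes do not depend on $f$ (\S\ref{sect:period1}), so the two-period totals are maximized as well. \hfill$\square$

\subsection{The Supplementary Results}

\paragraph{Proof of Lemma~\ref{lem:compare}.}
The change weakly raises $u_A$, so Lemma~\ref{lem:switch} applies. The creator's payoff weakly rises, and nothing changes for her unless her new choice is $A$. In that case put $z'=\lambda X'+(1-\lambda)x$. Then $z'\ge z\ge0$, which proves the claim about AI content. Her new social surplus $z'-c_A$ is at least $z-c_A$, and it is nonnegative because she prefers $A$ to $N$. Finally, if $X'\ge\widehat X$, then
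\[
(z'-c_A)-(x-c_H)=c_H-c_A-\lambda(x-X')\ge c_H-c_A-\lambda(1-X')\ge0 .
\]
So $z'-c_A$ is at least the social surplus of each of her earlier options. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:phi}.}
(i) The Period-1 claims are Lemma~\ref{lem:compare} with $X=X'=X_1$ and $p=p'=0$. For $u_2$ we use the feasibility argument in YZ's proof of their Proposition~9. Let $\phi'\ge\phi$, and let $(X,p)$ and $(X',p')$ be optimal offers at $\phi$ and $\phi'$. By Lemma~\ref{lem:switch}, the offer $(X,p)$ attracts weakly more AI creators at $\phi'$ than at $\phi$, so it remains feasible. Hence
\[
\phi'\beta\lambda X'-p'\ \ge\ \phi'\beta\lambda X-p\ \ge\ \phi\beta\lambda X-p .
\]
Since also $\phi'\beta(1-\lambda)x\ge\phi\beta(1-\lambda)x$, the payoff $u_A$ weakly rises for every creator, and so does $u_2$.

(ii) Apply Lemma~\ref{lem:compare} with $(\phi',X',p')=(1,X_1,0)$ in Period~1 and with $(\phi',X',p')=(1,1,0)$ in Period~2. \hfill$\square$

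\paragraph{Proof of Corollary~\ref{cor:finite}.}
Let $(X,p)$ be the offer under $f$. By Lemma~\ref{lem:offer}, the offer under generous fair use is $(X',0)$ with $q(X')\ge Q_0>0$. By \eqref{eq:bill}, $q(X)\le M/f\le Q_0$, and by hypothesis $q(\widehat X)\le Q_0$. As $q$ is strictly increasing where it is positive, $X'\ge\max\{X,\widehat X\}$. Now apply Lemma~\ref{lem:compare} with $\phi'=\phi$. \hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:scarce}.}
Under $f=0$, every creator chooses $A$ in Period~1. Thus $Q_{1H}=0$, the Period-2 offer is $(X_1,0)$, and every creator again chooses $A$. Note also that $u_A(0)>0$ forces $\phi\beta\lambda>0$.

Under the fee $f$, suppose that creators expect all high-quality human content to be bought. Human creation then pays $(\beta+f)x-c_H$ in Period~1. At $x=1$ this exceeds $u_A(1)>0$, so all creators with skill near $1$ choose $H$. The resulting supply $Q=Q_{1H}$ is positive and independent of $M$. Define $X^+\in(X_1,1)$ by $q(X^+)=Q$. Since $q$ is convex, increasing, and finite on $[X_1,1)$, it has a finite Lipschitz constant $L$ on $[X_1,X^+]$. Take
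\[
M>\max\Bigl\{\frac{fL}{\phi\beta\lambda},\ \frac{fQ}{\delta},\ \frac{2}{\lambda(X^+-X_1)}\Bigr\}.
\]
Any feasible offer $(X,p)$ has $X\le X^+$ and $Mp\ge f\,q(X)$. The company's objective is therefore at most $\phi\beta\lambda X-f\,q(X)/M$, which is strictly increasing on $[X_1,X^+]$ by the first bound on $M$. By the second bound, the price $fQ/M$ is below $\delta$. Hence the offer $(X^+,fQ/M)$ attracts every creator, breaks even, and attains the maximum. The company thus buys all the data, which confirms the creators' expectation, and $X_2=X^+>X_1$.

Relative to $f=0$, Period-2 welfare rises by $M\lambda(X^+-X_1)$, which exceeds $2$ by the third bound. Period-1 welfare falls by at most $2$, because every social surplus in Table~\ref{tab} lies in $[-1,1]$. So $w_1+w_2$ strictly rises. \hfill$\square$

\end{document}
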